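\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\embdim}{emb.dim}

\begin{document}

\title{Invariants of twisted subrings from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olberding computed the reductions, fiber cones, Hilbert functions and local cohomology of a subring $R$ of $S$ twisted by a module $K$ along a multiplicative set $C$. We give short, self-contained proofs of all four results from the exact sequence $0\to R\to S\star K\to K_C\to 0$. We also determine the $R$-action in the local cohomology formula and show that it cannot be taken to be the componentwise one.
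\end{abstract}

\maketitle

\section{Introduction}

Subintegral extensions, in the sense of Swan \cite{Swan}, are the integral extensions that change neither the set of prime ideals nor the residue fields. In \cite{OlbSub}, Olberding produces such extensions $R\subseteq S$ of local Noetherian domains in which the invariants of $R$ are dictated by $S$ and a chosen $S$-module $K$. The purpose of this article is to simplify the proofs of his formulas.

The construction goes back to Ferrand and Raynaud \cite{FR}, and the following form of it is from \cite{OlbCounter}. Fix a ring $S$, an $S$-module $K$, and a multiplicative set $C\subseteq S$ whose elements are nonzerodivisors on both $S$ and $K$. Suppose $D:S_C\to K_C$ is a derivation vanishing on $C$ such that
\begin{itemize}
\item[(a)] $R=S\cap D^{-1}(K)$;
\item[(b)] the $S_C$-module $K_C$ is generated by $D(S_C)$;
\item[(c)] $S\subseteq \Ker D+cS$ for every $c\in C$.
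\end{itemize}
Then $R$ is said to be {\it twisted by $K$ along $C$}. This includes the strongly twisted subrings of \cite{OlbCounter}, which give subintegral extensions and exist in every dimension \cite[Theorems 3.5 and 4.1]{OlbCounter}.

The main result of \cite{OlbSub}, the computation of the invariants of $R$, consists of four theorems. They concern reductions, fiber cones, Hilbert functions and local cohomology, and are numbered there 3.1, 3.2, 4.2 and 5.2. We prove them as Theorems~\ref{reduction}, \ref{fiber}, \ref{Hilbert} and \ref{cohomology}. The multiplicity formulas are deduced in Sections 6 and 7.

In \cite{OlbSub} each of the four has its own method. Reductions are handled by ideal arithmetic in $S\cap\Ker D$. The fiber cone isomorphism is written down and checked on elements to be well defined, multiplicative, injective and surjective. Local cohomology is reached through completions and a comparison of Ext modules. The Hilbert function is computed in the idealization $S\star K$, using results from \cite{OlbCounter,OlbAR}. Our observation is that $R$ sits in $S\star K$ with cokernel $K_C$, on which $C$ acts invertibly. This takes a few lines to prove. It transfers local cohomology and all ideals meeting $C$ from $R$ to $S\star K$, where the four theorems can be read off.

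Several ingredients are Olberding's, and we reprove them. The map $R\to S\star K$ and the statements (2.2) and (2.3) below are in \cite[Lemma 4.5 and Theorem 4.6]{OlbCounter} and \cite[Proposition 3.5]{OlbAR}, and (2.4) is a case of \cite[Lemma 4.1]{OlbSub}. The surjectivity in our sequence amounts to the isomorphism $S/R\cong K_C/K$ of \cite[(G8)]{OlbMon}, and our proof of it uses an approximation found in the proof of \cite[Lemma 3.2]{OlbGFF}. Generators are lifted as in \cite[Proposition 2.4]{OlbCounter}, and vanishing on modules where $C$ acts invertibly is used in \cite[Lemma 5.1]{OlbSub}. For Hilbert functions we follow the route of \cite{OlbSub}, and the saving lies in the foundations. For the other three theorems the argument is different. Idealizations themselves are treated in \cite{AW,Val}.

\medskip

{\it A note on generality.} Our hypotheses are nowhere stronger than those of the four theorems, and the formulas for $R[It]/JR[It]$ and for Hilbert functions need no local or finiteness assumption. One statement requires care. Theorem 5.2 of \cite{OlbSub} asserts an isomorphism of $R$-modules $H^i_I(R)\cong H^i_{IS}(S)\oplus H^i_{IS}(K)$. If $R$ acts componentwise on the right, this is false (Example~\ref{counter}). We prove it with the correct action, which involves $D$.

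\medskip

{\it Notation and terminology.} Rings are commutative with $1$. A quasilocal ring has one maximal ideal and need not be Noetherian. We write $\mu$ for the least number of generators. An ideal $I$ of $R$ is {\it contracted} if $I=IS\cap R$. The {\it idealization} $S\star K$ is $S\oplus K$ with the product $(s,k)(s',k')=(ss',sk'+s'k)$. For an ideal $B$ of $S$ and a submodule $U$ of $K$ containing $BK$, the subset $B\oplus U$ is an ideal, written $B\star U$.

\section{Twisted subrings}

The following notation is fixed for the rest of the article.

\begin{quote}
{\it $R$ is twisted by $K$ along $C$ by the derivation $D$. We put $A=S\cap\Ker D$ and $T=S\star K$, and we regard $T$ as an $R$-algebra through the ring homomorphism $f:R\to T$, $r\mapsto (r,D(r))$.}
\end{quote}

Thus $ET$ means $f(E)T$ for an ideal $E$ of $R$, whereas $ES$ and $EK$ have their ordinary meanings. Note that $C\subseteq A\subseteq R$ and that $D$ is $A$-linear.

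\medskip

{\bf (2.1)} By (c), $S=A+cS$ for every $c\in C$. Since $D(cs)=cD(s)$, every $s\in S$ is multiplied into $R$ by some element of $C$. Clearing denominators, we see that an ideal $E$ of $R$ meets $C$ whenever $ES$ does.

\begin{lem}\label{sequence}
With $g(s,k)=D(s)-k$, the following is an exact sequence of $R$-modules:
$$0\longrightarrow R\stackrel{f}{\longrightarrow} T\stackrel{g}{\longrightarrow} K_C\longrightarrow 0.$$
\end{lem}

\begin{proof}
The map $f$ is injective, and its image is $\Ker g$ by (a). The map $g$ is $R$-linear because
$$g\big(f(r)(s,k)\big)=D(rs)-rk-sD(r)=r\big(D(s)-k\big).$$
It remains to see that $K_C=D(S)+K$. By (2.1), $D(S)=cD(S)$ for all $c\in C$, so denominators can be absorbed into $D(S)$. Hence (b) says that the elements $sD(x)$ with $s,x\in S$ generate $K_C$ additively. Given such an element, choose $c\in C$ with $cD(x)\in K$, and write $s=a+cs'$ with $a\in A$ and $s'\in S$. Then $sD(x)=D(ax)+s'cD(x)\in D(S)+K$.
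\end{proof}

We record what the lemma says about ideals.

\medskip

{\bf (2.2)} Each $c\in C$ acts bijectively on $K_C$, so by the snake lemma $f$ induces a ring isomorphism $R/cR\cong T/cT$. Therefore $E\mapsto ET$ is a bijection from the ideals of $R$ containing $c$ to the ideals of $T$ containing $cT=cS\star cK$, with inverse $f^{-1}$. In particular, if $E'\subseteq E$ are ideals of $R$ meeting $C$, then $f$ induces an isomorphism $E/E'\cong ET/E'T$, and the length of the first over $R$ equals that of the second over $T$.

\medskip

{\bf (2.3)} If $B$ is an ideal of $S$ containing $c\in C$, then $B\star K$ contains $cT$ and has preimage $B\cap R$. So $(B\cap R)T=B\star K$ by (2.2). In particular, $IT=IS\star K$ for every contracted ideal $I$ meeting $C$.

\medskip

{\bf (2.4)} The multiplication in $T$ gives $(B\star U)(B'\star U')=BB'\star(BU'+B'U)$. By (2.3) and induction, if $I$ and $J$ are contracted and meet $C$, then
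$$I^nJT=I^nJS\star I^{n-1}(I+J)K\qquad(n\geq1).$$
The case $J=R$ reads $I^nT=I^nS\star I^{n-1}K$.

\medskip

{\bf (2.5)} Suppose $S$ is quasilocal with maximal ideal $N$. If $r\in R\setminus N$, then $D(r^{-1})=-r^{-2}D(r)\in K$, so $r^{-1}\in R$. Thus $R$ is quasilocal with maximal ideal $M=N\cap R$, which is contracted. If $N$ meets $C$, then $MT=N\star K$ by (2.3), whence $MS=N$ and $R/M\cong S/N$. We keep the names $M$ and $N$ whenever $S$ is quasilocal.

\section{Reductions of ideals}

An ideal $E\subseteq I$ is a {\it reduction} of $I$ if $I^{n+1}=EI^n$ for some $n\geq 0$. In this section we assume:

\begin{quote}
{\it $I$ is a contracted ideal of $R$ that meets $C$.}
\end{quote}

In (2.4) the second component of $I^nT$ lags one power behind the first. This lag accounts for both theorems of the section.

\begin{thm}\label{reduction}
Let $n\geq 0$.
\begin{itemize}
\item[(1)] If $E\subseteq I$ is an ideal of $R$ with $I^{n+1}S=EI^nS$, then $I^{n+2}=EI^{n+1}$.
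\item[(2)] If $S$ is quasilocal and $B\subseteq IS$ is a finitely generated ideal of $S$ with $(IS)^{n+1}=B(IS)^n$, then $R$ has an ideal $E\subseteq I$ with $ES=B$, $\mu_R(E)=\mu_S(B)$ and $I^{n+2}=EI^{n+1}$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Since $ES\supseteq I^{n+1}S$, the ideal $E$ meets $C$ by (2.1). By (2.4),
$$EI^{n+1}T=f(E)\,(I^{n+1}S\star I^nK)\;\subseteq\; I^{n+2}T=I^{n+2}S\star I^{n+1}K.$$
The left side contains $0\star EI^nK=0\star I^{n+1}K$ and projects onto $EI^{n+1}S=I^{n+2}S$. So the inclusion is an equality, and $EI^{n+1}=I^{n+2}$ by (2.2).

(2) If $B=S$, then $I=R$ and we take $E=R$. Otherwise choose $c\in B\cap C$, so that $c^2S\subseteq NB$. By (2.1), the members of a minimal generating set of $B$ can be changed modulo $c^2S$ so as to lie in $R$. By Nakayama's lemma they still generate $B$. The ideal $E$ that they generate in $R$ satisfies $ES=B$, $\mu_R(E)=\mu_S(B)$ and $E\subseteq IS\cap R=I$. Now apply (1).
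\end{proof}

For an $S$-module $L$, write $L[It]=\bigoplus_{n\geq 0}I^nL\,t^n$. When $S$ is quasilocal, the {\it fiber cones} are $\mathcal F_{I,R}=R[It]/MR[It]$ and $\mathcal F_{IS,L}=L[It]/NL[It]$.

\begin{thm}\label{fiber}
For every contracted ideal $J\supseteq I$ there is a ring isomorphism
$$R[It]/JR[It]\;\cong\; S[It]/JS[It]\,\star\, K[It]/JK[It].$$
If $S$ is quasilocal and $I$ is proper, then $\mathcal F_{I,R}\cong\mathcal F_{IS,S}\star\mathcal F_{IS,K}$.
\end{thm}

\begin{proof}
By (2.2), $f$ induces an isomorphism of graded rings
$$\bigoplus_{n\geq0}I^n/JI^n\;\cong\;\bigoplus_{n\geq 0}I^nT/JI^nT.$$
By (2.3), the part of degree $0$ on the right is $S/JS$. By (2.4) and $I+J=J$, the part of degree $n\geq1$ is
$$I^nS/JI^nS\;\oplus\; I^{n-1}K/JI^{n-1}K.$$
The first summands make up $S[It]/JS[It]$, and the second make up $K[It]/JK[It]$, placed one degree higher. The multiplication is inherited from $S\star K$, so it is that of the idealization. For the last assertion take $J=M$ and use (2.5).
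\end{proof}

The {\it analytic spread} $\ell(I)$ is the Krull dimension of the fiber cone. In a local Noetherian ring, $r(I)$ is the least $n$ such that $I^{n+1}=EI^n$ for some reduction $E$ that is minimal under inclusion.

\begin{cor}\label{spread}
If $S$ is quasilocal and $I$ is proper, then $\ell_R(I)=\ell_S(IS)$. If moreover $R$ and $S$ are Noetherian with infinite residue field, then
$$r_S(IS)\leq r_R(I)\leq r_S(IS)+1.$$
\end{cor}

\begin{proof}
A square-zero ideal does not affect dimension, so the two spreads have a common value $\ell$. Over an infinite residue field, a reduction is minimal exactly when it is generated by $\ell$ elements \cite[Corollary 8.3.6 and Proposition 8.3.7]{HS}. Extending a minimal reduction of $I$ to $S$ gives the first inequality, and Theorem~\ref{reduction}(2) gives the second.
\end{proof}

\section{Hilbert function of a contracted ideal}

For an ideal $J$ and a module $L$, put $H_{J,L}(n)=\length J^nL/J^{n+1}L$. The length is taken over the ring of which $J$ is an ideal, and the value $\infty$ is allowed.

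\begin{thm}\label{Hilbert}
Let $I$ and $J$ be contracted ideals of $R$ meeting $C$.
\begin{itemize}
\item[(1)] For $n\geq1$,
$$H_{J,I}(n)=H_{JS,IS}(n)+H_{JS,(I+J)K}(n-1).$$
If $I\subseteq J$, then for all $n\geq0$,
$$H_{J,I}(n)=H_{JS,IS}(n)+H_{JS,K}(n).$$
\item[(2)] If $S$ is quasilocal and $I$ is proper and finitely generated, then
$$\mu_R(I)=\mu_S(IS)+\dim_{S/N}K/NK.$$
\end{itemize}
\end{thm}

\begin{proof}
(1) By (2.2), $H_{J,I}(n)$ is the length of $J^nIT/J^{n+1}IT$ over $T$. For ideals $B'\star U'\subseteq B\star U$ of $T$, the quotient has the submodule $U/U'$ with factor module $B/B'$, and $T$ acts on both through $S$. Its length is therefore $\length_SB/B'+\length_SU/U'$. Now by (2.4), $J^nIT=J^nIS\star J^{n-1}(I+J)K$ for $n\geq1$, which gives the first formula. When $I\subseteq J$ this reads $J^nIT=J^nIS\star J^nK$, and by (2.3) it then holds for $n=0$ too. This gives the second formula.

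(2) Take $J=M$ and $n=0$, and use (2.5) and Nakayama's lemma.
\end{proof}

\section{Local cohomology}

We use one standard fact \cite[Theorem 7.13]{Iye}. If $I=(x_1,\ldots,x_m)$ is an ideal of a Noetherian ring and $L$ is any module, then $H^i_I(L)$ is naturally the $i$th cohomology of the \v Cech complex
$$0\to L\to\bigoplus_jL_{x_j}\to\bigoplus_{j<j'}L_{x_jx_{j'}}\to\cdots\to L_{x_1\cdots x_m}\to0.$$
In this section we assume:

\begin{quote}
{\it $R$ and $S$ are Noetherian, and $I$ is any ideal of $R$ that meets $C$.}
\end{quote}

For $\xi\in H^i_{IS}(S)$ and $k\in K$, let $\xi k\in H^i_{IS}(K)$ be the image of $\xi$ under the map induced by $S\to K$, $s\mapsto sk$.

\begin{thm}\label{cohomology}
For every $i\geq0$ there is an isomorphism of $R$-modules
$$H^i_I(R)\cong H^i_{IS}(S)\oplus H^i_{IS}(K),$$
where $R$ acts on the right side by $r(\xi,\eta)=(r\xi,\;r\eta+\xi D(r))$. In particular, it is an isomorphism of $A$-modules for the componentwise action.
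\end{thm}

\begin{proof}
An element $c\in I\cap C$ acts bijectively on $H^i_I(K_C)$, and each element of this module is killed by a power of $c$. So $H^i_I(K_C)=0$ for all $i$, and Lemma~\ref{sequence} gives $H^i_I(R)\cong H^i_I(T)$.

For $x\in R$, the elements $f(x)$ and $(x,0)$ of $T$ differ by a nilpotent, so inverting either inverts the other. Thus $T_x=S_x\star K_x$ as $T$-algebras. The \v Cech complex of $T$ on generators of $I$ is therefore the direct sum of those of $S$ and $K$. On each term, $r\in R$ acts as multiplication by $(r,D(r))$. Now take cohomology.
\end{proof}

With $\depth_I(L)=\inf\{i:H^i_I(L)\neq0\}$, we obtain at once:

\begin{cor}
$\depth_I(R)=\min\{\depth_{IS}(S),\depth_{IS}(K)\}$. \qed
\end{cor}

The term $\xi D(r)$ cannot be dropped, even by choosing another isomorphism.

\begin{exmp}\label{counter}
Choose $y\in x\mathbb Q[[x]]$ transcendental over $\mathbb Q(x)$. Let $F=\mathbb Q(x,y)$ and $S=F\cap\mathbb Q[[x]]$. Then $S$ is a discrete valuation ring with uniformizer $x$, and $S=\mathbb Q[x]+x^nS$ for all $n$. So $D=\partial/\partial y$ twists $R=S\cap D^{-1}(S)$ by $K=S$ along $C=\{x^n:n\geq0\}$.

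By (2.2), $R/xR\cong\mathbb Q\star\mathbb Q$, with $y$ mapping to $(0,1)$. In particular, $y\notin xR$. By (2.1), $R_x=F$, so the only prime ideals of $R$ are $0$ and $(x,y)R$. As both are finitely generated, $R$ is Noetherian by Cohen's theorem \cite[Theorem 3.4]{Ma}.

In $H^1_{xR}(R)=F/R$, the class of $1/x$ is killed by $x$ but not by $y$. In $H^1_{xS}(S)\oplus H^1_{xS}(K)$ with the componentwise action, whatever is killed by $x$ is killed by $y$, because $y\in xS$. These two $R$-modules are therefore not isomorphic.
\end{exmp}

\section{Subrings twisted by a finitely generated module}

In this section and the next we recover the formulas of \cite[Theorems 6.1, 7.1 and 7.2]{OlbSub}, under the following assumption.

\begin{quote}
{\it $R$ and $S$ are local Noetherian domains and $N$ meets $C$. The ideals $I$ and $J$ are contracted and meet $C$, and $J$ is $M$-primary.}
\end{quote}

Corollary~\ref{spread} for the ideal $M$ shows that $R$ and $S$ have the same dimension $d\geq1$. Multiplicity is given by $e(J,L)=\lim_n (d-1)!\,H_{J,L}(n)/n^{d-1}$, and $e(R)=e(M,R)$. For a finitely generated $S$-module $L$ one has $e(JS,L)=e(JS,S)\rank L$ \cite[Theorem 14.8]{Ma}. Since $IS$ has rank one, Theorem~\ref{Hilbert}(1) gives
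\begin{equation}\label{mult}
e(J,I)=e(JS,S)+e(JS,(I+J)K)
\end{equation}
whenever the last limit exists.

\begin{thm}
If $K$ is finitely generated and torsion-free, then
$$e(J,I)=e(JS,S)(1+\rank K),$$
and $\mu_R(I)=\mu_S(IS)+\mu_S(K)$ when $I$ is proper. In particular, $e(R)=e(S)(1+\rank K)$ and $\embdim R=\embdim S+\mu_S(K)$.
\end{thm}

\begin{proof}
The modules $(I+J)K$ and $K$ have the same rank. Apply \eqref{mult} and Theorem~\ref{Hilbert}(2).
\end{proof}

\section{Subrings twisted by a valuation ring}

To the assumption of Section 6 we add:

\begin{quote}
{\it $V$ is a discrete valuation ring between $S$ and its quotient field $F$, with uniformizer $\pi$, such that $m=\length_SV/NV$ is finite and nonzero; and $K$ is a torsion-free $V$-module of finite rank.}
\end{quote}

Put $r_K=\dim_{V/\pi V}K/\pi K$. This is at most the rank of $K$, since elements independent modulo $\pi K$ are independent over $V$.

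\begin{thm}
\mbox{}
\begin{itemize}
\item[(1)] If $I$ is proper, then $\mu_R(I)=\mu_S(IS)+mr_K$. In particular, $\embdim R=\embdim S+mr_K$.
\item[(2)] If $d=1$, then $e(J,I)=e(JS,S)+r_K\length_SV/JV$, and so $e(R)=e(S)+mr_K$. If $d>1$, then $e(J,I)=e(JS,S)$, and so $e(R)=e(S)$.
\item[(3)] Let $E$ be a proper ideal of $R$ meeting $C$. For the $R$-action of Theorem~\ref{cohomology}, $H^0_E(R)=0$, $H^1_E(R)\cong H^1_{ES}(S)\oplus FK/K$, and $H^i_E(R)\cong H^i_{ES}(S)$ for $i>1$.
\end{itemize}
\end{thm}

\begin{proof}
Filtering by powers of $\pi$ shows that $\length_SK/BK=r_K\length_SV/BV$ for each nonzero ideal $B$ of $S$. With $B=N$, Theorem~\ref{Hilbert}(2) gives (1).

Ideals of $V$ are principal, so $J^n(I+J)K\cong K$ for every $n$. Hence $H_{JS,(I+J)K}$ is constant with value $r_K\length_SV/JV$, and \eqref{mult} gives (2).

Finally, $EV$ is generated by a positive power of $\pi$. By the \v Cech description, $H^i_{ES}(K)=H^i_{EV}(K)$ is the cohomology of $K\to K_\pi=FK$. It is $FK/K$ for $i=1$ and zero otherwise. As $H^0_{ES}(S)=0$, Theorem~\ref{cohomology} gives (3).
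\end{proof}

\end{document}
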